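\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{D}}
\newcommand{\BV}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The forward equation of a reflected stable process]{A short derivation of the forward equation of a reflected spectrally negative stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Baeumer, Kov\'acs, Meerschaert, Schilling and Straka: the forward generator of a spectrally negative stable process, reflected at its infimum, is a negative Riemann-Liouville derivative on $L^1[0,\infty)$ with a fractional no-flux condition at the origin. First we start the process from an exponential law, and obtain its evolution by optional stopping. Then we pass to the full domain of the generator by mollifying. No formula for a generator or a resolvent is assumed, and no special functions are used. Finally, we show that the same identity yields their core for the backward generator and the analyticity of the semigroup.
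\end{abstract}

\maketitle

\section{Introduction}

Let $Y_t$ be the stable L\'evy process of index $1<\alpha<2$, without positive jumps, normalized by
\begin{equation}\label{CF}
\Ee[e^{ikY_t}]=e^{t(ik)^\alpha},
\end{equation}
and reflect it at its running infimum:
\begin{equation}\label{Zdef}
Z_t=Y_t-\inf\{Y_r:0\le r\le t\}.
\end{equation}
In the limiting case $\alpha=2$ one obtains reflected Brownian motion, whose density solves the heat equation with a Neumann condition. Baeumer, Kov\'acs, Meerschaert, Schilling and Straka \cite{BKMSS} found the stable analogue,
\begin{equation}\label{FBC}
\partial_t p=D^\alpha_{-y}p,\qquad D^{\alpha-1}_{-y}p\,\big|_{y=0+}=0,
\end{equation}
where $D^\alpha_{-y}$ is the negative Riemann-Liouville derivative \eqref{RL}. Their main theorem \cite[Theorem 2.3]{BKMSS} says that the forward semigroup is strongly continuous precisely on $L^1[0,\infty)$, and identifies its generator there, together with the exact domain. We reprove it as Theorem~\ref{forward}.

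The proof in \cite{BKMSS} starts from the backward generator computed by Bernyk, Dalang and Peskir \cite{BDP}. It produces a core from a Mittag-Leffler formula for the resolvent, and then finds the adjoint by fractional integration by parts and two explicit constructions of dense sets. We know of no other proof on the half-line. Patie and Simon \cite{PS} obtained the backward domain from the scale function formulas of Pistorius \cite{Pistorius}, and Patie and Zhao \cite{PZ} studied the semigroup in $L^2$ by intertwining. On a bounded interval, the $L^1$ problem has been treated by finite difference approximation \cite{BKS,BKT}.

Our argument needs none of these results. If $\pi_s$ is the exponential law with rate $s$, then time reversal and optional stopping show that the forward generator sends $\pi_s$ to $s^\alpha(\pi_s-\delta_0)$. Since exponentials span a dense subspace of $L^1$, this one computation determines everything. It leads to the formula
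\begin{equation}\label{atom}
A^*g=D^\alpha_{-y}g-\big[D^{\alpha-1}_{-y}g(0)\big]\,\delta_0
\end{equation}
for the adjoint of the backward generator $A$, valid whenever $g$ and $D^\alpha_{-y}g$ are integrable. The boundary condition in \eqref{FBC} then just says that $A^*g$ has no atom.

The individual tools are classical. The time reversal is the duality between reflection and absorption, see Siegmund \cite{Siegmund}. Exponential initial states are used in queueing theory, see Kella and Mandjes \cite{KM} and D\k{e}bicki and Mandjes \cite[Chapter 4]{DM}. The mollification follows the method of Friedrichs \cite{Friedrichs} for identifying weak and strong extensions. Our contribution is to combine them into a direct proof, which is complete at the end of Section~\ref{sec2}. Sections~\ref{sec3} and~\ref{sec4} recover the companion theorem on the backward semigroup \cite[Theorem 2.1]{BKMSS}.

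\bigskip\noindent
\textbf{Notation.} The space $X=C_\infty[0,\infty)$ consists of the continuous functions with limit zero at infinity, and carries the supremum norm. Its dual $X^*=\BV_b[0,\infty)$ consists of the finite signed measures, with the total variation norm. The absolutely continuous measures $\BV_{ac}[0,\infty)$ are identified with $L^1=L^1[0,\infty)$. A \emph{test function} is a smooth function with compact support in $(0,\infty)$. We write $\LL f(s)=\int_0^\infty e^{-sx}f(x)\,dx$ and $u\star v(x)=\int_0^x u(x-z)v(z)\,dz$. Integrals without limits are taken over $[0,\infty)$.

\section{The reflected process and its generators}\label{sec2}

The fractional integral of order $\gamma>0$ and the Caputo derivative of order $\alpha$ are
\[
I^\gamma f(x)=\frac1{\Gamma(\gamma)}\int_0^x(x-z)^{\gamma-1}f(z)\,dz,
\qquad \partial^\alpha f=I^{2-\alpha}f'' .
\]
Recall that $\LL[I^\gamma f](s)=s^{-\gamma}\LL f(s)$. If $\phi$ is a test function, then $\partial^\alpha\phi$ is continuous. To the right of the support of $\phi$, two integrations by parts give $\partial^\alpha\phi(x)=\Gamma(-\alpha)^{-1}\int_0^x(x-z)^{-1-\alpha}\phi(z)\,dz$. Hence
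\begin{equation}\label{test}
\partial^\alpha\phi\in X\cap L^1\quad\text{and}\quad \LL[\partial^\alpha\phi](s)=s^\alpha\LL\phi(s).
\end{equation}

We use three textbook facts about $Y$. First, $Y_t$ has a density for $t>0$, since \eqref{CF} is integrable in $k$. Second, $\Ee[e^{sY_t}]=e^{ts^\alpha}$ for $\Re s\ge0$ \cite[Section VII.1]{Bertoin}. Third, the reversed path $(Y_t-Y_{(t-r)-})_{0\le r\le t}$ has the same law as $(Y_r)_{0\le r\le t}$ \cite[Lemma II.2]{Bertoin}.

The reflected process started at $x\ge0$ is $Z^x_t=\max(x+Y_t,Z_t)$. It is Markov, because $Z^x_{t+u}=\max(Z^x_t+Y'_u,Z'_u)$, where $Y'_u=Y_{t+u}-Y_t$ and $Z'$ is built from $Y'$ as in \eqref{Zdef}. Put $S_t=\sup_{r\le t}Y_r$. By time reversal $(Y_t,Z_t)$ has the law of $(Y_t,S_t)$, so the backward semigroup is
\begin{equation}\label{reversal}
T_tf(x)=\Ee[f(Z^x_t)]=\Ee\big[f\big(\max(x+Y_t,S_t)\big)\big].
\end{equation}
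The maximum here is within $\sup_{r\le t}|Y_r|$ of $x$. Dominated convergence and uniform continuity now show that $T_t$ is a strongly continuous contraction semigroup on $X$, so that $Z$ is a Feller process. Let $A$ be its generator, and $R(\lambda,A)=(\lambda-A)^{-1}$. The forward semigroup $T_t^*$ sends an initial law to the law at time $t$. In particular it preserves total mass, and $T_t^*\delta_0$ is the law of $S_t$.

\begin{lemma}\label{key}
Let $\pi_s(dx)=se^{-sx}\,dx$. For all $s,t>0$ we have, on every Borel set,
\begin{equation}\label{keyeq}
T_t^*\pi_s-\pi_s=s^\alpha\int_0^t\big(T_r^*\pi_s-T_r^*\delta_0\big)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Both sides have total mass zero, so it is enough to compare them on $(y,\infty)$ for $y>0$. Let $\tau=\inf\{r:Y_r>y\}$ and $M_t=e^{-s(y-Y_{t\wedge\tau})}$. As there are no positive jumps, $Y_\tau=y$ when $\tau<\infty$, and $\{S_t>y\}=\{\tau<t\}$. Let $\xi$ have law $\pi_s$ and be independent of $Y$. Given $Y$, the event $\max(\xi+Y_t,S_t)>y$ has probability $1$ if $\tau<t$, and $e^{-s(y-Y_t)}$ otherwise. In both cases this is $M_t$, so $T_t^*\pi_s(y,\infty)=\Ee[M_t]$ by \eqref{reversal}.

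The process $e^{sY_t}-s^\alpha\int_0^te^{sY_r}\,dr$ is a martingale, since $Y$ has stationary independent increments and $\Ee[e^{sY_t}]=e^{ts^\alpha}$. Stop it at $t\wedge\tau$ and multiply by $e^{-sy}$ to get
\[
\Ee[M_t]-e^{-sy}=s^\alpha\int_0^t\Ee[M_r;\,r\le\tau]\,dr
=s^\alpha\int_0^t\big(\Ee[M_r]-\Pp(S_r>y)\big)\,dr .
\]
This is \eqref{keyeq} on $(y,\infty)$.
\end{proof}

\begin{theorem}\label{backward}
Let $f,k\in X$. Then $f\in\dom(A)$ and $Af=k$ if and only if
\begin{equation}\label{LT}
\LL k(s)=s^\alpha\LL f(s)-s^{\alpha-1}f(0)\quad\text{for all $s>0$.}
\end{equation}
In particular, every test function $\phi$ lies in $\dom(A)$, with $A\phi=\partial^\alpha\phi$.
\end{theorem}

\begin{proof}
If $f\in\dom(A)$, integrate $f$ against \eqref{keyeq}, divide by $st$, and let $t\downarrow0$. This gives \eqref{LT} with $k=Af$. Conversely, assume \eqref{LT}, and put $u=R(1,A)(f-k)$ and $w=f-u$, so that $k-Au=w$. Subtracting \eqref{LT} for the pair $(u,Au)$ leaves $\LL w(s)=s^\alpha\LL w(s)-s^{\alpha-1}w(0)$. At $s=1$ this reads $w(0)=0$. Hence $\LL w=0$, so $f=u$ and $k=Au$. The last assertion follows from \eqref{test}.
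\end{proof}

\begin{remark}
Patie and Simon \cite[Proposition 2.2]{PS} describe the same domain through the Mittag-Leffler function. After a Laplace transform in $t$, Lemma~\ref{key} is equivalent to the known resolvent formulas \cite{BKMSS,DM,Pistorius}. Working at fixed time lets us avoid inverting or estimating them in this section.
\end{remark}

We turn to the forward generator. The \emph{sun dual} $X^\odot$ is the set of $\mu\in X^*$ with $\|T_t^*\mu-\mu\|\to0$ as $t\downarrow0$. By \cite[Section II.2.6]{EN}, it is a closed $T_t^*$-invariant subspace, and the restricted semigroup $T_t^\odot$ has generator
\begin{equation}\label{part}
A^\odot\mu=A^*\mu,\qquad \dom(A^\odot)=\{\mu\in\dom(A^*):A^*\mu\in X^\odot\}.
\end{equation}
For $g\in L^1$, the negative Riemann-Liouville derivatives are
\begin{equation}\label{RL}
D^{\alpha-1}_{-y}g=-V',\quad D^\alpha_{-y}g=V'',\quad\text{where}\quad
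V(y)=\int_0^\infty\frac{z^{1-\alpha}}{\Gamma(2-\alpha)}\,g(y+z)\,dz .
\end{equation}
Splitting the integral at $z=1$ shows that $V\in L^1+L^\infty$. As usual, $D^\alpha_{-y}g\in L^1$ means that the distributional derivative $V''$ on $(0,\infty)$ is integrable. Then $V'$ is absolutely continuous up to the origin, which defines $D^{\alpha-1}_{-y}g(0)$.

\begin{lemma}\label{weak}
Let $g,h\in L^1$. Then $D^\alpha_{-y}g=h$ if and only if
\begin{equation}\label{weakeq}
\int g\,\partial^\alpha\phi=\int h\,\phi\quad\text{for all test functions $\phi$,}
\end{equation}
and in that case $D^{\alpha-1}_{-y}g(0)=\int h$.
\end{lemma}

\begin{proof}
Since $I^{2-\alpha}|\phi''|$ is bounded, Fubini's theorem gives $\int V\phi''=\int g\,\partial^\alpha\phi$, which is the first claim. If $V''=h$, then $V'$ tends to $V'(0)+\int h$ at infinity. This limit is zero, because otherwise $|V|$ would tend to infinity, contrary to $V\in L^1+L^\infty$.
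\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{BKMSS}}]\label{forward}
For the reflected stable process \eqref{Zdef} with $1<\alpha<2$, we have $X^\odot=\BV_{ac}[0,\infty)$. The generator of the sun-dual semigroup is $A^\odot g=D^\alpha_{-y}g$, with domain
\[
\dom(A^\odot)=\big\{g\in L^1:\ D^\alpha_{-y}g\in L^1,\ D^{\alpha-1}_{-y}g(0)=0\big\}.
\]
\end{theorem}

\begin{proof}
\emph{The sun dual.} Lemma~\ref{key} gives $\|T_t^*\pi_s-\pi_s\|\le2s^\alpha t$, so $\pi_s\in X^\odot$. The $\pi_s$ span a dense subspace of $L^1$, since a bounded function with zero Laplace transform vanishes almost everywhere. Hence $L^1\subset X^\odot$.

For the converse, apply \eqref{LT} at $s=1$ to $f=R(1,A)v$, $v\in X$. This gives $R(1,A)v(0)=\LL v(1)$, that is, $\int e^{-t}\,\Pp(S_t\in\cdot\,)\,dt=\pi_1$. So if $N$ is a Lebesgue null set, then $\Pp(S_t\in N)=0$ for almost every $t>0$. For these $t$ and every $x$, \eqref{reversal} yields
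\[
\Pp(Z^x_t\in N)\le\Pp(x+Y_t\in N)+\Pp(S_t\in N)=0,
\]
and so $T_t^*\mu(N)=0$ for every $\mu$. If $\mu\in X^\odot$, let $t\downarrow0$ through such times to get $\mu(N)=0$. Thus $X^\odot=L^1$.

\emph{The conditions are necessary.} Let $g\in\dom(A^\odot)$ and $h=A^\odot g\in L^1$. For every test function, $\int h\,\phi=\int g\,A\phi=\int g\,\partial^\alpha\phi$. Also $\int h=0$, because $h$ is the $L^1$ limit of $(T_t^*g-g)/t$ and $T_t^*$ preserves mass. By Lemma~\ref{weak}, $D^\alpha_{-y}g=h$ and $D^{\alpha-1}_{-y}g(0)=0$.

\emph{The conditions are sufficient.} Let $g\in L^1$ with $h=D^\alpha_{-y}g\in L^1$. Take $f\in\dom(A)$, put $F=f-f(0)$, and let $\rho$ be a test function. By \eqref{test} and \eqref{LT}, the continuous functions $\rho\star Af$ and $(\partial^\alpha\rho)\star F$ both have Laplace transform $s^\alpha\LL\rho(s)\LL F(s)$, so they are equal. Now apply \eqref{weakeq} to $\phi=\rho(\,\cdot-z)$, multiply by $F(z)$, and integrate over $z>0$. Fubini's theorem applies because $g,h,\rho,\partial^\alpha\rho$ are integrable and $F$ is bounded. We obtain
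\[
\int g\,(\rho\star Af)=\int g\,\big((\partial^\alpha\rho)\star F\big)=\int h\,(\rho\star F).
\]
Let $\rho$ run through smooth probability densities with supports shrinking to the origin. Dominated convergence gives
\[
\int g\,Af=\int h\,f-f(0)\int h\qquad\text{for all $f\in\dom(A)$.}
\]
In view of Lemma~\ref{weak}, this says that $g\in\dom(A^*)$ and that \eqref{atom} holds. If $D^{\alpha-1}_{-y}g(0)=0$, then $A^*g=h\in X^\odot$, and so $g\in\dom(A^\odot)$ by \eqref{part}.
\end{proof}

\section{Analyticity and transition densities}\label{sec3}

Following \cite{BKMSS}, let $S_b$ be the set of $f\in X\cap C^2(0,\infty)$ such that $f'$ is bounded, $f'(0+)=0$, $f''(x)=O(x^{\alpha-2})$ as $x\to0$, and $f''(x)=O(1)$ as $x\to\infty$. Put $C_A=\{f\in S_b:\partial^\alpha f\in X\}$.

\begin{theorem}[{\cite[Theorem 2.1]{BKMSS}}]\label{core}
The Feller semigroup $T_t$ is bounded analytic. The set $C_A$ is a core of its generator, and $Af=\partial^\alpha f$ for $f\in C_A$.
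\end{theorem}

\begin{proof}
If $f\in C_A$, then $\LL[f''](s)=s^2\LL f(s)-sf(0)$, so \eqref{LT} holds with $k=\partial^\alpha f$. Hence $f\in\dom(A)$ and $Af=\partial^\alpha f$.

For any $f\in\dom(A)$, the functions $\lambda R(\lambda,A)f\in\dom(A^2)$ tend to $f$ in the graph norm as $\lambda\to\infty$. So $C_A$ is a core once we show that $\dom(A^2)\subset C_A$. Two observations will do. First, if $v$ is bounded, then $I^{\alpha-1}v$ is uniformly continuous, because for $z>0$
\[
|I^{\alpha-1}v(x+z)-I^{\alpha-1}v(x)|
\le\frac{\|v\|}{\Gamma(\alpha-1)}\int_\R\big|(r+z)_+^{\alpha-2}-r_+^{\alpha-2}\big|\,dr
=\frac{2\|v\|\,z^{\alpha-1}}{\Gamma(\alpha)} .
\]
Second, if a bounded function on a half-line has a uniformly continuous derivative, then that derivative is bounded, by the mean value theorem on intervals of length one.

Let $f\in\dom(A)$ and $k=Af$. Inverting \eqref{LT} gives $f=f(0)+I^\alpha k$. Hence $f'=I^{\alpha-1}k$ vanishes at zero, is uniformly continuous, and is therefore bounded. If $f\in\dom(A^2)$, the same applies to $k'$, and writing $k=k(0)+I^1k'$ we find
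\[
f''(x)=\frac{k(0)}{\Gamma(\alpha-1)}\,x^{\alpha-2}+I^{\alpha-1}k'(x).
\]
This function is continuous on $(0,\infty)$ and $O(x^{\alpha-2})$ at zero. On $[1,\infty)$ it is uniformly continuous, hence bounded, since $f'$ is bounded. Finally $\partial^\alpha f=k(0)+I^1k'=k\in X$, so $f\in C_A$.

A contraction semigroup is bounded analytic if $\|\lambda R(\lambda,A)\|$ is bounded on the half-plane $\Re\lambda>0$ \cite[Corollary 3.7.12]{ABHN}. Lemma~\ref{resolvent} provides this bound.
\end{proof}

\begin{corollary}
For $x\ge0$ and $t>0$, the law of $Z^x_t$ has a density $p(x,\cdot\,,t)\in\dom(A^\odot)$. It solves \eqref{FBC}, the time derivative being taken in $L^1$.
\end{corollary}

\begin{proof}
By analyticity, $T_t$ and hence $T_t^*$ are differentiable in operator norm for $t>0$. So $T_t^*\delta_x$ lies in $\dom(A^\odot)$ and has derivative $A^\odot T_t^*\delta_x$. Now apply Theorem~\ref{forward}.
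\end{proof}

\section{The resolvent estimate}\label{sec4}

In this section functions are complex valued. The idea is to compare $R(\lambda,A)$ with the resolvent of the unreflected process. The comparison is a rearrangement of the formula in \cite[Remark 5.3]{BKMSS}, and the Fourier estimate is a form of Carlson's inequality, which is also used in that paper. Here the comparison can be read off from \eqref{LT}.

\begin{lemma}\label{resolvent}
There is a constant $M$, depending only on $\alpha$, such that $\|\lambda R(\lambda,A)k\|\le M\|k\|$ for all $k\in X$ and $\Re\lambda>0$.
\end{lemma}

\begin{proof}
Let $f=R(\lambda,A)k$. Put $F=f-f(0)$ and $K=k-\lambda f(0)$ on $[0,\infty)$, and extend both by zero to $\R$. By \eqref{LT} and analytic continuation,
\begin{equation}\label{FK}
(\lambda-s^\alpha)\,\LL F(s)=\LL K(s)\qquad\text{for $\Re s>0$.}
\end{equation}
At $s=\lambda^{1/\alpha}$ the left side vanishes, so $\lambda f(0)=s\LL k(s)$. Therefore $|\lambda f(0)|\le\sigma\|k\|$ with $\sigma=\sec(\pi/(2\alpha))$, and $\|K\|\le(1+\sigma)\|k\|$.

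Let $q_t$ be the density of $-Y_t$, and $u_\lambda=\int_0^\infty e^{-\lambda t}q_t\,dt\in L^1(\R)$. Fubini's theorem gives
\[
\int_\R e^{-sy}u_\lambda(y)\,dy=\frac1{\lambda-s^\alpha}\qquad\text{for $0\le\Re s<(\Re\lambda)^{1/\alpha}$,}
\]
with absolute convergence. By \eqref{FK}, $F$ and the convolution $u_\lambda*K$ on $\R$ have the same bilateral Laplace transform inside this strip, so they agree almost everywhere. Hence
\[
\|\lambda f\|\le\big(\sigma+(1+\sigma)\,|\lambda|\,\|u_\lambda\|_{L^1(\R)}\big)\|k\| .
\]

It remains to bound $|\lambda|\,\|u_\lambda\|_{L^1(\R)}$. The Fourier transform of $u_\lambda$ is $m(\xi)=(\lambda-(i\xi)^\alpha)^{-1}$, so by scaling we may assume that $|\lambda|=1$. The angle between $\lambda$ and $(i\xi)^\alpha$ is at least $(\alpha-1)\pi/2$. Thus $|\lambda-(i\xi)^\alpha|\ge c\,(1+|\xi|^\alpha)$ with $c=\sin((\alpha-1)\pi/4)$, and both $|m|$ and $|m'|$ are at most $\alpha c^{-2}(1+|\xi|^\alpha)^{-1}$. The Cauchy-Schwarz inequality and Plancherel's theorem give
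\[
\|u_\lambda\|_{L^1(\R)}^2\le\pi\int_\R(1+y^2)|u_\lambda(y)|^2\,dy
=\frac12\int_\R\big(|m(\xi)|^2+|m'(\xi)|^2\big)\,d\xi ,
\]
which is bounded by a constant depending only on $\alpha$.
\end{proof}

\end{document}
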